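\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Supercritical $H$-surfaces of arbitrary genus with $k$ ends in $\h^2\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $H>\frac12$, $g\geq1$ and $k\geq3$, we construct properly Alexandrov-embedded surfaces in $\h^2\times\R$ with constant mean curvature $H$, genus $g$ and $k$ ends. In particular, three ends are enough for every genus. The surfaces are bigraphs over a horizontal slice, and their ends are asymptotic to horizontal unduloids. They come from a conjugate construction with $2g$ period problems, which we solve simultaneously.
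\end{abstract}

\section{Introduction}

In 1988, Meeks~\cite{Mee} showed that a properly embedded surface in $\R^3$ with finite topology and constant mean curvature $H>0$ (an $H$-surface from now on) cannot have exactly one end. Korevaar, Kusner and Solomon~\cite{KKS} then proved that those with two ends are Delaunay surfaces. There is no further restriction on the topology in the Alexandrov-embedded class, since Kapouleas~\cite{Kap} produced examples of every genus with any number $k\geq3$ of ends. The coplanar examples of genus zero were classified by Gro{\ss}e-Brauckmann, Kusner and Sullivan~\cite{GKS} in terms of spherical metrics.

In $\h^2\times\R$, the Euclidean picture is expected to have a counterpart in the supercritical range $H>\frac12$. Nelli and Rosenberg~\cite{NR} ruled out one-ended properly embedded $H$-surfaces of finite topology for $H>\frac1{\sqrt3}$, and Espinar, G\'alvez and Rosenberg~\cite{EGR} did so for all $H>\frac12$. Two-ended examples are given by the rotational unduloids, characterized by Mazet~\cite{Maz2}, and by the horizontal unduloids of Manzano and Torralbo~\cite{MT}. Conjugate constructions have provided surfaces with $k\geq3$ ends and genus zero or one when $0\leq H\leq\frac12$, see~\cite{CMT} and the references therein. For $H>\frac12$, we are not aware of any Alexandrov-embedded example in the literature with finite topology and positive genus. We prove that all genera occur, for every such $H$ and every $k\geq3$.

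\begin{theorem}\label{th:main}
Let $H>\frac12$, $g\geq1$ and $k\geq3$. There exists a complete, properly Alexandrov-embedded $H$-surface in $\h^2\times\R$ with genus $g$ and $k$ ends. It lies in a horizontal slab and is symmetric with respect to a horizontal slice and a vertical plane. Each end is asymptotic to a horizontal unduloid.
\end{theorem}

Here \emph{properly Alexandrov-embedded} means that the immersion extends to a proper immersion of a $3$-manifold bounded by the surface, into which the mean curvature vector points. The unduloids and the sense of the asymptotics are specified in Proposition~\ref{prop:ends}.

By Daniel's correspondence~\cite{Dan}, the upper half of the desired surface is conjugate to a minimal multigraph in a Berger sphere. This multigraph lies over a surface $S$ of constant positive curvature with cone points. We prescribe $S$, using the rays of spheres of~\cite{GKS} for the ends, and solve for the dual spacelike graph in the sense of Lee~\cite{Lee}. Each cone point of finite angle gives a handle, provided that its periods vanish. Creating a handle at an interior point of a polygon goes back to Mazet~\cite{Maz1}. Closing the two periods of a symmetric handle by an intermediate value argument is the method used for genus one and $H\leq\frac12$ in~\cite{Ple,CM,CS}.

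The new ingredient is a configuration in which the periods of any number of handles can be controlled at once. We place $g$ cone points on the axis of a small and very thin isosceles triangle. Suppose that the gaps on the two sides of a cone point have lengths $\tau$ and $M\tau$. After rescaling, the long gap contributes at least $cM\tau$ to one period of that point. The short gap contributes at most $C\tau\log M$, with the opposite sign. For large $M$ this fixes the sign of the period, whatever the other cone points do.

Section~\ref{sec:prelim} associates an $H$-bigraph with every spherical surface with finitely many cone points. In Section~\ref{sec:construction} we choose the spherical surface and solve the period problems.

\section{Preliminaries}\label{sec:prelim}

We fix $H>\frac12$ and write
\[
\kappa=4H^2-1,\qquad D=\frac{\pi}{\sqrt\kappa},\qquad \sn r=\frac{\sin(\sqrt\kappa\, r)}{\sqrt\kappa}.
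\]
The letters $c,C$ stand for positive constants that may change from line to line.

\subsection{Spacelike graphs and conjugation}

Let $(S,d\hat s^2)$ be an oriented surface of constant curvature $\kappa$. For a function $h$ with $|\nabla h|<1$, set $\nu=\sqrt{1-|\nabla h|^2}$ and consider the equation
\begin{equation}\label{eq:main}
\Q h:=\Div\Big(\frac{\nabla h}{\nu}\Big)=-2H .
\end{equation}
It is elliptic and satisfies the usual comparison principles. Given a solution, define
\[
\alpha=\frac{*\,dh}{\nu},\qquad ds^2=d\hat s^2+\alpha^2,\qquad ds_0^2=ds^2-dh^2 .
\]
The following lemma combines the correspondences of~\cite{Dan} and~\cite{Lee}.

\begin{lemma}\label{lem:conj}
The metric $ds_0^2$ has curvature $-1$. If $\Phi$ is its developing map, defined on the universal cover of $S$, then $(\Phi,h)$ is an $H$-immersion into $\h^2\times\R$. Its induced metric is $ds^2$, its angle function for the upward normal is $\nu$, and its mean curvature vector points downwards.
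\end{lemma}

\begin{proof}
Equation~\eqref{eq:main} says that $d\alpha$ is $-2H$ times the area form. With a suitable orientation, this is the curvature of the connection form of the fibration $\E(\kappa,H)\to\s^2(\kappa)$. Hence a developing map of $d\hat s^2$ lifts to $\E(\kappa,H)$ in such a way that the connection form pulls back to $\alpha$. The lift has metric $ds^2$ and angle function $\nu$. It is minimal because $*(\nu\alpha)=-dh$ is closed.

By~\cite{Dan}, the lift has an isometric conjugate $H$-immersion into $\h^2\times\R$ with the same angle function, and the tangential parts of the two vertical fields differ by a rotation of angle $\frac\pi2$. The Hodge dual of $dh$ for $ds^2$ is $\alpha$. Thus the height of the conjugate surface is $h$ after an ambient isometry, and its horizontal projection induces $ds_0^2$.
\end{proof}

Note that $d\hat s^2\leq ds^2\leq\nu^{-2}d\hat s^2$. Let $A$ be the shape operator. With respect to $ds^2$ we have
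\begin{equation}\label{eq:identities}
|\nabla h|^2=1-\nu^2,\quad \nabla\nu=-A\nabla h,\quad \Delta h=-2H\nu,\quad \Delta\nu=-(|A|^2-1+\nu^2)\nu\leq\nu .
\end{equation}

We will use two families of rotational functions on $\s^2(\kappa)$. If $f'/\sqrt{1-f'^2}=w$, then $\Q f(r)=(w\sn)'/\sn$. Let $F_\mu$ and $C_a$ be the functions vanishing at $r=0$ that correspond to
\[
w=\tfrac{\mu}{\sqrt\kappa}\cot\tfrac{\sqrt\kappa\, r}{2}\qquad\text{and}\qquad w=\frac a{\sn r},
\]
respectively. Then $\Q F_\mu=-\mu$, $F_\mu'(0)=1$, and $F_\mu(r)$ is smooth at the antipodal point $r=D$. Also $\Q C_a=0$ and $0<r-C_a(r)\leq r^3/(6a^2)$.

\begin{lemma}\label{lem:estimates}
Let $h>0$ solve~\eqref{eq:main}, and assume that $\{h\geq\eta\}$ is complete for all $\eta>0$. The following hold with constants independent of $S$ and $h$.
\begin{enumerate}
\item $|A|+|\nabla\log\nu|\leq C/\min\{h,1\}$ with respect to $ds^2$.
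\item $\nu\geq c(\eta)>0$ on $\{h\geq\eta\}$.
\item Let $0<\beta\leq\frac12$ and let $U\subset\{h<\beta\}$ be open. Assume that $h$ and $\nu$ extend continuously to a compactification of $U$, and that at each added point either $h=0$, or $h=\beta$ and $\nu\geq c_1$. Then $\nu\geq c_2h/(2\beta)$ on $U$, where $c_2=\min\{c_1,\frac1{6H}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The surface is stable because $\nu$ is a positive Jacobi function. The intrinsic distance from a point to the boundary is at least its height. So the bound on $A$ is the curvature estimate for stable $H$-surfaces of~\cite{RST}. The bound on $\nabla\log\nu$ then follows from the Harnack inequality and the Schauder estimates.

(2) Suppose that $\nu(x_n)\to0$ and $h(x_n)\geq\eta$ along a sequence of solutions, and fix $R>0$. Follow $\nabla h$ from $x_n$ for a length $3R$. By (1), $\nu\to0$ along this path, so its endpoint has height at least $2R$ for large $n$. By (1) again, the discs of radius $R$ around these endpoints subconverge to a stable disc with $\nu\equiv0$. This is a flat disc in a vertical $H$-cylinder, whose Jacobi operator is $\Delta+\kappa$. It is unstable for large $R$, a contradiction.

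(3) We argue as in the height estimates of~\cite{AEG}. Let $G=\frac{c_2}2\big(\frac h\beta+\frac{h^2}{\beta^2}\big)$, so that $\nu-G\geq0$ at the added points. At a negative minimum of $\nu-G$ we would have $\nu<c_2<\frac12$. Then~\eqref{eq:identities} gives
\[
\Delta(\nu-G)\leq c_2\Big(1+\frac1{2\beta}-\frac3{4\beta^2}\Big)<0,
\]
which is impossible.
\end{proof}

\subsection{Bigraphs over spherical surfaces}

By a \emph{spherical surface} we mean a connected oriented surface $S$ of curvature $\kappa$ whose completion adds a finite nonempty set of \emph{vertices}. We require each vertex to have a conical neighborhood $dr^2+\sn^2r\,d\theta^2$. Here $\theta\in\R/\Theta\mathbb Z$ if the cone angle $\Theta$ is finite, and $\theta\in\R$ if it is infinite.

Let $d$ be the distance to the set of vertices. The exponential map at $x$ immerses a spherical disc of radius $d(x)$ isometrically. Since $S$ is not a complete sphere, $d\leq D$.

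\begin{proposition}\label{prop:existence}
On a spherical surface there is a unique solution $h$ of~\eqref{eq:main} with $0<h\leq d$. It satisfies
\begin{equation}\label{eq:lower}
h\geq F_{2H}(D)-F_{2H}(D-d),\qquad \nu\geq c\,h .
\end{equation}
\end{proposition}

\begin{proof}
We first solve $\Q h=-2tH$, $t\in[0,1]$, with zero boundary values on a smooth compact domain $\Omega\subset S$. By the continuity method~\cite{GT}, it suffices to keep $|\nabla h|$ away from $1$.

Take $\epsilon>0$ small, and let $\rho$ be the distance to the complement of the $\epsilon$-neighborhood of $\Omega$. Then $\rho<D$ on $\Omega$ and $\rho=\epsilon$ on $\partial\Omega$. At each point of $\Omega$, the function $\rho$ is touched from above by a smooth branch $r$ of the distance to a point, and $\Q F_{3H}(r)=-3H$. Hence
\[
0\leq h\leq F_{3H}(\rho)-F_{3H}(\epsilon),
\]
and $|\nabla h|\leq F_{3H}'(\epsilon)<1$ on $\partial\Omega$. Now write $\Q h=a^{ij}h_{ij}$ and $P=\frac12|\nabla h|^2$. Differentiating the equation gives
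\[
a^{ij}P_{ij}+b^iP_i=a^{ij}h_{li}h_{lj}+\kappa|\nabla h|^2/\nu\geq0
\]
for some vector field $b^i$. So the boundary gradient estimate holds in all of $\Omega$.

Let $h_n$ be the solutions for $t=1$ on an exhaustion of $S$. They increase with $n$. They satisfy $h_n\leq d$ because their extensions by zero are $1$-Lipschitz. Parts (2) and (3) of Lemma~\ref{lem:estimates}, with $\beta=\frac12$, give $\nu_n\geq ch_n$. Thus $h_n$ converges smoothly on compact sets to a solution $h$ with $\nu\geq ch$. The first inequality in~\eqref{eq:lower} holds for any positive solution, by comparison with $F_{2H}(D-r)-F_{2H}(D-R)$ on immersed discs of radius $R<d(x)$.

Let $h,h'$ be two solutions with $m=\sup(h-h')>0$, and take a maximizing sequence $x_n$. We can assume that $d(x_n)\to R$, and $R\geq m$ because $h\leq d$. Pull both functions back to the discs of radius $d(x_n)$ centered at $x_n$. By the first inequality in~\eqref{eq:lower} and Lemma~\ref{lem:estimates}(2), they subconverge to solutions on the open disc of radius $R$. The difference of the limits attains its maximum $m$ at the center, so it is constant. However, both limits tend to zero along a limit of the radii that join $x_n$ to a nearest vertex. This is a contradiction.
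\end{proof}

By uniqueness, $h$ and $ds_0^2$ are invariant under the isometries of $S$. In particular, the fixed curves of a reflection of $S$ are geodesics of $ds_0^2$.

The next lemma describes the surface near a vertex. We keep track of the scale $b$ for later use.

\begin{lemma}\label{lem:collar}
Let $\{r\leq2b\}$ be a conical neighborhood of a vertex, with $b\leq1$ and $2b<D$. Assume that $h\geq c_0b$ on $\{r=b\}$ and that $\nu\geq c_0h/b$ on $\{r\leq b\}$.

Then the completion of $(S,ds^2)$ replaces the vertex by a smooth curve at height zero, across which the $H$-surface extends smoothly by reflection in $\h^2\times\{0\}$. The polar angle $\theta$ parametrizes this curve. Its speed $\lambda(\theta)$ satisfies $cb\leq\lambda\leq Cb$ and $|\lambda'|\leq Cb$. Its curvature in $\h^2$, with respect to the normal pointing away from the projection of the surface, is $\lambda^{-1}-2H$. Moreover,
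\begin{equation}\label{eq:expansion}
r-h=\frac{r^3}{6\lambda(\theta)^2}+O\Big(\frac{r^5}{b^4}\Big).
\end{equation}
All constants depend only on $c_0$ and $H$.
\end{lemma}

\begin{proof}
Choose $a=cb$ with $C_a(b)\leq c_0b$. Then $h\geq C_a(r)$ for $r\leq b$. If the cone angle is finite, this is the comparison principle. Suppose that it is infinite and that $m=\sup(C_a-h)>0$. For small $\epsilon$, the function $C_a-\epsilon\sqrt{1+\theta^2}-h$ has an interior maximum at a point with $r\geq m/2$. At that point $-2H=\Q h\geq O(\epsilon)$, which is absurd. Therefore
\[
0\leq r-h\leq Cr^3/b^2 ,
\]
and $\nu\geq cr/b$ when $r/b$ is small, as we now assume.

Let $h_\perp$ be the angular component of $\nabla h$. Since $\nu^2+h_\perp^2\leq2(1-h_r)$, along any radial segment we have
\[
\int_{r/2}^r(\nu^2+h_\perp^2)\leq Cr^3/b^2 .
\]
Hence the segment contains a point where $\nu\leq Cr/b$. Its $ds^2$-length is at most $\int_{r/2}^r(1+|h_\perp|/\nu)\leq Cr$. Lemma~\ref{lem:estimates}(1) then gives $\nu\leq Cr/b$ at its endpoint, and consequently $|\nabla\nu|\leq C/b$. Since $\nabla\nu=-A\nabla h$, $|\nabla h|\geq\frac12$, and the trace of $A$ is constant, we obtain $|A|\leq C/b$.

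Near any point of small height, the surface is therefore a graph of uniform size over a half-rectangle $\{t>0\}$ of a vertical plane, with bounded second derivatives. As $\nu\to0$ when $h\to0$, the normal derivative of the graph function vanishes on $\{t=0\}$. Its even extension is a $C^{1,1}$ solution of the $H$-graph equation. So it is smooth, with scale-invariant bounds on all derivatives. The flow of $-\nabla h$ retracts the region of small height near the vertex onto the new boundary. That region is connected, because every flow line enters $\{r<\epsilon\}$ for all $\epsilon>0$. Hence the new boundary is a single curve.

Let $(s,y)$ be Fermi coordinates about this curve in the reflected surface, and let $\mu(s)=\lim_{y\to0}\nu/h$. Then $c/b\leq\mu\leq C/b$. This is the principal curvature in the vertical direction, so the other principal curvature is $2H-\mu$. Omitting the powers of $b$, we have
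\[
\nu=\mu y+O(y^3),\qquad h=y-\tfrac16\mu^2y^3+O(y^5).
\]
The conjugate minimal surface contains a vertical geodesic along $y=0$, and it is invariant under the half-turn about that geodesic. Its projection $Z$, written in normal coordinates at the vertex, is thus odd in $y$. So $Z=ye^{i\theta(s)}+O(y^3)$. The Jacobian of $Z$ is $\nu$, which gives $|\theta'|=\mu$, that is, $\lambda=1/\mu$. Finally, $\alpha(\partial_y)=O(y^3)$, so $Z_y$ has length $1+O(y^6)$. It follows that $r=y+O(y^5)$ and $\arg Z=\theta(s)+O(y^2)$. This proves~\eqref{eq:expansion}.
\end{proof}

By~\eqref{eq:lower}, the lemma applies to every vertex for some $b$. Thus $(S,ds^2)$ is the interior of a complete surface with boundary. It has a boundary circle for each vertex of finite angle and a boundary line for each vertex of infinite angle. We denote its double by $\Sigma(S)$.

If the holonomy of $ds_0^2$ is trivial, then $\Phi$ is single-valued, and $(\Phi,\pm h)$ is a complete $H$-immersion of $\Sigma(S)$. It extends to an immersion of the solid $\{(x,t):|t|\leq h(x)\}$ by $(x,t)\mapsto(\Phi(x),t)$. Since $h\leq D$, this extension is proper as soon as $\Sigma(S)$ is properly immersed.

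\subsection{Rays of spheres and horizontal unduloids}

Let $p,q\in\s^2(\kappa)$ be at distance $n\in(0,D)$. Let $S_n$ be the universal cover of $\s^2(\kappa)\setminus\{p,q\}$, and let $\sigma$ generate its deck group. A lift of the segment $pq$ divides $S_n$ into two \emph{rays of spheres}~\cite{GKS}. Each of them is an infinite chain of spheres slit along $pq$.

The points equidistant from $p$ and $q$ form a line $\ell_n\subset S_n$. It is fixed by a reflection, so it develops onto a geodesic of $\h^2$, and $\sigma$ acts as a nontrivial translation along that geodesic. Therefore $\mathcal U_n=\Sigma(S_n)$ is a periodic $H$-annulus at bounded distance from a horizontal geodesic. We call it the \emph{horizontal unduloid} of necksize $n$; compare~\cite{MT}.

\begin{proposition}\label{prop:ends}
Assume that the completion of $S$ is the union of a compact set and finitely many rays of spheres, and that $ds_0^2$ has trivial holonomy. Then $\Sigma(S)$ is properly Alexandrov-embedded and has one end for each ray. The end given by a ray in $S_n$ is asymptotic to $\mathcal U_n$ in the following sense: recentered by isometries along any divergent sequence of its points, it subconverges smoothly to $\mathcal U_n$.
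\end{proposition}

\begin{proof}
Choose $\sigma$ so that it maps the ray into itself. By~\eqref{eq:lower}, the functions $h\circ\sigma^j$ subconverge on compact subsets of $S_n$ to solutions as in Proposition~\ref{prop:existence}. By uniqueness, they converge to the solution on $S_n$. Lemma~\ref{lem:collar} extends the convergence up to the boundary curves. This proves the asymptotics.

In particular, the part of $\ell_n$ inside the ray develops to a curve of $\h^2$ with infinite length and curvature tending to zero. Such a curve is proper. By Lemma~\ref{lem:collar}, there is $\eta>0$ such that every point of $\Sigma(S)$ is at bounded distance from $\{h\geq\eta\}$. In the ray, this set is covered by the translates under $\sigma$ of a compact subset of $S_n$. On these translates $\nu$ is bounded below, so $ds^2$ and $d\hat s^2$ are comparable. Hence the end stays at bounded intrinsic distance from $\ell_n$, and it is proper.
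\end{proof}

\section{Conjugate construction of surfaces with genus $g$ and $k$ ends}\label{sec:construction}

\subsection{The initial spherical surface}

Fix $g\geq1$ and $k\geq3$. Let $M$ be a large number, to be chosen in Lemma~\ref{lem:sign}, and set $\delta=M^{-g-1}$. The scale $b>0$ will be chosen after $M$, and is small in terms of it. Our parameters range over the box
\[
\mathcal B=\big\{(\rho_1,\dots,\rho_g,\vartheta_1,\dots,\vartheta_g):\ M^{-1}\leq\rho_j\leq M,\ |\vartheta_j|\leq\sqrt b\,\big\}.
\]
The ratios $\rho_j$ determine positive numbers $t_0,\dots,t_g$ by
\[
t_j=\rho_jt_{j-1},\qquad t_0+\dots+t_g=1 .
\]
Each $t_j$ is at least $M^{-g}/(g+1)$, so we may assume that $t_j\geq100\delta$.

Consider in $\s^2(\kappa)$ a broken geodesic $p,o_1,\dots,o_g,m,q^+$ with consecutive sides of lengths $bt_0,\dots,bt_g,b\delta$. We prescribe the interior angle $\pi+\vartheta_j$ at $o_j$ and a right angle at $m$. For small $b$, the segment $q^+p$ closes it up to a simple polygon. Glue this polygon to its mirror image along the sides from $p$ to $m$, which we call the \emph{axis}. The result is an isosceles triangle $pq^+q^-$ with $g$ interior cone points $o_j$, of angles $2\pi+2\vartheta_j$.

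Attach a ray of spheres to each of the sides $pq^\pm$, and a slit sphere to the base $q^+q^-$. If $k=3$, continue this slit sphere to a ray. If $k>3$, attach to its free edge a convex polygon with $k-1$ sides, inscribed in a half-circle over that edge and with its other $k-2$ sides equal. Then attach a ray to each of these $k-2$ sides.

We obtain a spherical surface $S$ with a reflection that fixes the axis. It has $k$ rays, $k$ vertices of infinite angle, and the $g$ vertices $o_j$ of finite angle. Topologically, $S$ is a disc with $g$ punctures. Hence $\Sigma(S)$ has genus $g$ and $k$ ends.

\subsection{The period problems}\label{subsec:periods}

Measure the polar angle $\theta$ at $o_j$ from the direction of the axis that points towards the base. Let $\lambda_j(\theta)$ be the speed of the boundary curve at $o_j$. Develop the arc $0\leq\theta\leq\pi+\vartheta_j$ of this curve to an arc $\gamma_j\subset\h^2$. The two adjacent segments of the axis develop into geodesics $L_j$ and $L_j'$, which are orthogonal to $\gamma_j$ at its initial and final points. The holonomy around $o_j$ is the product of the reflections in $L_j$ and $L_j'$.

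Let $v$ be the signed distance to $L_j$, with $\gamma_j$ starting in the direction of $\nabla v$. Let $\psi$ be the continuous angle from $\nabla v$ to $\gamma_j'$, which starts at $0$ and is measured in the sense of the normal in Lemma~\ref{lem:collar}. The two \emph{period functions} of $o_j$ are
\[
\mathcal P_1^j=\psi-\pi,\qquad \mathcal P_2^j=v,\qquad\text{evaluated at the final point of }\gamma_j .
\]
If both vanish, then $L_j'=L_j$ and the holonomy around $o_j$ is trivial. The loops around the points $o_j$ generate $\pi_1(S)$. So we have to find a common zero of the $2g$ period functions in $\mathcal B$.

These functions are continuous on $\mathcal B$. Indeed, $h$ depends continuously on the parameters on compact sets, by the uniqueness in Proposition~\ref{prop:existence} and the estimates~\eqref{eq:lower}. For fixed $b$, Lemma~\ref{lem:collar} holds with constants uniform on $\mathcal B$. Then~\eqref{eq:expansion} shows that $\lambda_j$ depends continuously on the parameters, and $\lambda_j$ determines $\gamma_j$.

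\subsection{The blow-up at the triangle}

In this subsection $M$ is fixed. Take any sequence $b\to0$ and any parameters in the corresponding boxes, and rescale $S$ and $h$ by $1/b$. Pass to a subsequence along which the $t_j$ converge. The triangle converges to the Euclidean triangle with vertices
\[
p=(0,0),\qquad q^\pm=(1,\pm\delta),
\]
and $o_j$ converges to $(x_j,0)$, where $x_j=t_0+\dots+t_{j-1}$. The three adjacent slit spheres converge to slit planes. Let $S_0$ be the flat surface formed by the triangle and these three planes. We still call $p$, $q^\pm$ and $o_j$ its vertices, and we use the Euclidean coordinates $(x,y)$ given by its developing map.

After passing to a further subsequence, $h/b$ converges locally uniformly to a $1$-Lipschitz function $h_0\geq0$ on $S_0$ that vanishes at the vertices. Call a smooth function $\varphi$ on a flat domain \emph{maximal} if $|\nabla\varphi|<1$ and $\Q\varphi=0$. For example, $C_a^0(r)=a\operatorname{arcsinh}(r/a)$ is maximal.

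\begin{lemma}\label{lem:limit}
The function $h_0$ has the following properties.
\begin{enumerate}
\item Let $\varphi$ be maximal on an open domain immersed isometrically in $S_0$ minus its vertices. Then the set where $h_0-\varphi$ attains its supremum is empty or noncompact. The same holds for the infimum.
\item If an open disc of center $z$ and radius $R$ is immersed in this way and $h_0(z)\geq\mu R>0$, then $h_0\geq c(\mu)(R-r)$ on the disc, where $r$ is the distance to $z$.
\item $h_0>0$ away from the vertices. Moreover, $h_0(x_j,y)\geq c(y-\delta)$ for $\delta\leq y\leq1$, with $c$ an absolute constant.
\item $h_0\leq C^0_a(r)$ near $o_j$, where $r=\dist(\cdot,o_j)$ and $a=\delta^{-5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that the maximum set is nonempty and compact, and take a relatively compact neighborhood $U$ of it. For $\Lambda$ large and then $\epsilon$ small, $\varphi_\epsilon=\varphi-\epsilon e^{\Lambda x}$ satisfies $\Q\varphi_\epsilon<0$ on $\overline U$. For small $\epsilon$ and $b$, the function $h/b-\varphi_\epsilon$ has an interior maximum in $U$. This is a contradiction, because the rescaled metrics converge smoothly on $\overline U$ and the rescaled equation is $\Q(h/b)=-2Hb\to0$. The argument for the infimum is symmetric.

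(2) We may assume that $\mu\leq1$. Then $h_0\geq\mu R/2$ for $r\leq\mu R/2$. On the remaining annulus, use (1) to compare $h_0$ with $C_a^0(R)-C_a^0(r)$, where $a/R$ is small in terms of $\mu$.

(3) The sphere attached to $pq^+$ contains the complement of the disc of radius $2b$ about $p$. On this complement $h\geq F_{2H}(r)-F_{2H}(2b)$ by comparison. Hence $h_0(z)\geq|z-p|-2$ on the corresponding plane. Positivity now follows from (2) along chains of discs. For the second statement, apply (2) to the disc of center $(x_j,10)$ and radius $10-\delta$, which lies in that plane.

(4) Let $AB$ be a side of the triangle. Since $100\delta\leq x_j\leq1-100\delta$, both angles $\angle o_jAB$ and $\angle o_jBA$ lie in $[\delta^2,\frac\pi2)$. In the plane attached to $AB$, erect an isosceles triangle $ABE$ with base angles $\frac\pi2-\frac{\delta^2}2$. The quadrilateral $o_jAEB$ is convex, and $r\leq3\delta^{-2}$ on it. Its angles at $A$ and $B$ are at least $\frac\pi2+\frac{\delta^2}2$. So for $z$ on $AE$, the law of cosines gives
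\[
r(z)\geq|z-A|+|o_j-A|\sin\tfrac{\delta^2}2\geq h_0(z)+\delta^3 ,
\]
and the same estimate holds on $BE$. On the quadrilateral we have $r-C_a^0(r)\leq r^3/(6a^2)\leq\delta^3$. Thus $h_0\leq C^0_a$ on the boundary of the union of the three quadrilaterals, and also at the vertices inside it. By (1), the inequality holds on the whole union.
\end{proof}

\begin{lemma}\label{lem:uniform}
For fixed $M$, the hypotheses of Lemma~\ref{lem:collar} hold at each $o_j$ at the scale $\delta b$, with a constant $c_0$ that is uniform on $\mathcal B$ and for all small $b$.
\end{lemma}

\begin{proof}
It suffices to check this along a subsequence as above. The lower bound for $h$ on $\{r=\delta b\}$ follows from Lemma~\ref{lem:limit}(3).

We claim that $\nu$ is bounded away from zero on $\{r\leq\delta b,\ h\geq\eta b\}$ for each $\eta>0$. Otherwise, $\nu\to0$ at points that converge, after rescaling, to some $z$ with $h_0(z)\geq\eta$. Given $0<\eta'<\eta$, follow $-\nabla h$ from these points down to the height $\eta'b$. By Lemma~\ref{lem:estimates}(1), $\nu\to0$ along these paths, so their rescaled lengths tend to $h_0(z)-\eta'$. Letting $\eta'\to0$, we find a zero of $h_0$ at distance at most $h_0(z)\leq\delta$ from $z$. This zero must be $o_j$. Hence $h_0(z)\geq r(z)$, which contradicts Lemma~\ref{lem:limit}(4); the comparison in its proof covers the disc $\{r\leq\delta\}$, because the estimate $r-h_0\geq\delta^3$ established there only uses boundary points with $r>\delta$.

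To justify the last assertion, note that the legs $AE$ and $BE$ are at distance at least $|o_j-A|$ and $|o_j-B|$ from $o_j$, since the angles at $A$ and $B$ are obtuse. Both distances exceed $\delta$.

Now choose $\eta$ so that $h>\eta b$ on $\{r=\delta b\}$. Apply Lemma~\ref{lem:estimates}(3) with $\beta=\eta b$ to $\{r<\delta b,\ h<\eta b\}$, compactified by the boundary circle at $o_j$. Together with the claim, this gives $\nu\geq ch/b$ on $\{r\leq\delta b\}$.
\end{proof}

Consequently, $\lambda_j/b$ subconverges uniformly to a positive Lipschitz function $\lambda_j^0$. By~\eqref{eq:expansion}, at $o_j$ we have
\begin{equation}\label{eq:limit-expansion}
r-h_0=\frac{r^3}{6\lambda_j^0(\theta)^2}+O(r^5).
\end{equation}
Moreover, $\gamma_j$ has length $O(b)$. Along it, with $s$ the arc length, $dv/ds=\cos\psi$ and $d\psi/ds=\lambda_j^{-1}-2H+O(|v|)$. Hence $\psi=\theta+O(b)$, and
\begin{equation}\label{eq:periods}
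\mathcal P_1^j=\vartheta_j+O(b),\qquad \frac1b\,\mathcal P_2^j\longrightarrow\int_0^\pi\lambda_j^0(\theta)\cos\theta\,d\theta .
\end{equation}
The error term in the first formula is uniform on $\mathcal B$.

\subsection{Solving the period problems}

The first formula in~\eqref{eq:periods} controls the sign of $\mathcal P_1^j$. The following estimate does the same for $\mathcal P_2^j$.

\begin{lemma}\label{lem:sign}
If $M$ is large enough in terms of $g$, then every blow-up limit satisfies
\[
\int_0^\pi\lambda_j^0\cos\theta\,d\theta>0\ \text{ if }\rho_j=M,\qquad
\int_0^\pi\lambda_j^0\cos\theta\,d\theta<0\ \text{ if }\rho_j=M^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\tau$ and $t=M\tau$ be the lengths of the two gaps adjacent to $o_j$. To treat both cases together, we now measure $\theta$ from the direction of the long gap, and write $\lambda=\lambda_j^0$. We must show that $\int_0^\pi\lambda\cos\theta\,d\theta>0$. All constants in this proof are absolute.

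\smallskip
\emph{The short gap.} Let $\xi\in(0,\tau)$ be the distance along the axis from $o_j$ into the short gap. The strip $\{0<\xi<\tau,\ y\in\R\}$ is immersed in $S_0$ and contains no vertices. On it, consider
\[
\varphi=\sqrt{y^2+\Big(\frac{2\tau}\pi\Big)^2\sin^2\frac{\pi\xi}{2\tau}} .
\]
This function is dual to a helicoid. It is maximal, because up to scaling it is $\sqrt{y^2+\sin^2\xi}$, for which $\nabla\varphi/\nu=(\cot\xi,\,y\csc^2\xi)$ has zero divergence.

On $\xi=0$ we have $h_0\leq|y|=\varphi$. The line $\xi=\tau$ either passes through a vertex on the axis, and then $h_0\leq|y|$ on it, or passes through $q^\pm$, and then $h_0\leq\big||y|-\delta\big|$ on it. In both cases $h_0\leq\varphi$ there, since $\tau\geq100\delta$. Finally, $h_0-\varphi\leq\sqrt{y^2+\tau^2}-|y|\to0$ as $|y|\to\infty$. Lemma~\ref{lem:limit}(1) gives $h_0\leq\varphi$ on the strip.

At $o_j$ we have $r-\varphi=\pi^2r^3\cos^4\theta/(24\tau^2)+O(r^5)$. So~\eqref{eq:limit-expansion} yields $\lambda\leq\tau/\cos^2\theta$ for $\frac\pi2<\theta\leq\pi$. Similarly, Lemma~\ref{lem:limit}(4) yields $\lambda\leq\delta^{-5}$ for all $\theta$. Use the first bound where $|\cos\theta|\geq\delta^3$ and the second one elsewhere. As $\delta\leq\tau$, we get
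\begin{equation}\label{eq:short}
\int_{\pi/2}^\pi\lambda\,|\cos\theta|\,d\theta\leq C\tau\log\frac1\delta+C\delta\leq C(g+1)\,\tau\log M .
\end{equation}

\emph{The long gap.} Let $K$ be the sector $\{0<r\leq t/2,\ |\theta|\leq3\pi/4\}$ at $o_j$. The vertices on the side of the long gap are at distance at least $t$ from $o_j$. Those on the other side, and the base if it is on that side, are seen in directions with $|\theta|\geq5\pi/6$. Hence $K$ is immersed in $S_0$ and contains no vertices. The same is true of the $\frac t{100}$-neighborhood of $K'=K\cap\{r\geq t/8\}$.

The point $(x_j,t/4)$ belongs to $K'$, and $h_0\geq ct$ there by Lemma~\ref{lem:limit}(3). Applying Lemma~\ref{lem:limit}(2) along chains with a bounded number of discs, we obtain
\begin{equation}\label{eq:arc}
h_0\geq c_*t\quad\text{on }K'
\end{equation}
for an absolute constant $c_*>0$.

We now use a barrier that vanishes on the sides of $K$ and has a conical singularity at its corner. For $s>0$ and $|u|\leq\pi/4$, set
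\[
Z=\tfrac12\Big(e^{-iu}\sinh s+\tfrac13e^{3iu}\sinh3s\Big),\qquad T=\tfrac12\sinh2s\cos2u .
\]
Both functions are harmonic. In terms of $\zeta=s-iu$,
\[
Z_\zeta=\tfrac12e^{-\zeta}\cosh2\zeta,\qquad (\overline Z)_\zeta=\tfrac12e^{\zeta}\cosh2\zeta,\qquad T_\zeta=\tfrac12\cosh2\zeta .
\]
Thus $Z_\zeta(\overline Z)_\zeta=T_\zeta^2$ and $|Z_\zeta|<|(\overline Z)_\zeta|$. So $Z$ is a local diffeomorphism, and $(Z,T)$ is a conformal harmonic spacelike immersion into Lorentz--Minkowski space. In other words, $T$ is maximal for the flat metric $|dZ|^2$. Furthermore, $Z\neq0$ and $\arg Z$ lies between $-u$ and $3u$, so $|\arg Z|\leq3\pi/4$.

Fix a large absolute constant $s_0$ with $\sinh2s_0\leq c_*\sinh3s_0$, and let $a=2t/\sinh3s_0$. If $s_0$ is large, then $aZ$ maps $\{0<s\leq s_0\}$ into $K$ and $\{s=s_0\}$ into $K'$. On $s=s_0$ we have $aT\leq c_*t\leq h_0(aZ)$ by~\eqref{eq:arc}. On the other three sides of the rectangle, $T=0$. Lemma~\ref{lem:limit}(1) therefore gives $h_0(aZ)\geq aT$ on the whole rectangle.

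For $|u|\leq\pi/8$ and $s\to0$, we have $Z=se^{iu}\cos2u+O(s^3)$ and $T=s\cos2u+O(s^3)$. So $r-h_0\leq Cr^3/a^2$ along a curve that arrives at $o_j$ in the direction $\theta=u$. By~\eqref{eq:limit-expansion}, $\lambda\geq ca$ for $|\theta|\leq\pi/8$. Since $\lambda>0$ everywhere,
\begin{equation}\label{eq:long}
\int_0^{\pi/2}\lambda\cos\theta\,d\theta\geq ct=cM\tau .
\end{equation}
The lemma follows from~\eqref{eq:short} and~\eqref{eq:long} once $cM>C(g+1)\log M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $M$ as in Lemma~\ref{lem:sign}. We claim that, for all sufficiently small $b$ and all $j$, the following inequalities hold on the faces of $\mathcal B$:
\[
\pm\mathcal P_1^j>0\ \text{ on }\{\vartheta_j=\pm\sqrt b\},\qquad
\pm\mathcal P_2^j>0\ \text{ on }\{\rho_j=M^{\pm1}\}.
\]
The first one follows from $\mathcal P_1^j=\vartheta_j+O(b)$. If the second one failed along a sequence $b\to0$, then by~\eqref{eq:periods} a blow-up limit of that sequence would contradict Lemma~\ref{lem:sign}.

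The Poincar\'e--Miranda theorem~\cite{Kul} states that continuous functions on a box, one for each coordinate and with opposite signs on the corresponding pair of faces, have a common zero. So there is a point of $\mathcal B$ at which all $2g$ periods vanish. For this choice of parameters, $ds_0^2$ has trivial holonomy by Section~\ref{subsec:periods}.

By Proposition~\ref{prop:ends}, $\Sigma(S)$ is a complete, properly Alexandrov-embedded $H$-surface whose ends are asymptotic to horizontal unduloids. It has genus $g$ and $k$ ends, it lies in $\h^2\times[-D,D]$, and it is symmetric with respect to $\h^2\times\{0\}$. The reflection of $S$ preserves $h$ and $ds_0^2$, so it induces the symmetry with respect to a vertical plane.
\end{proof}

\begin{remark}
The proof gives a surface for every sufficiently small $b$, and all of its ends have necksizes $O(b)$. No restriction on $H$ beyond $H>\frac12$ is needed, because $b$ is chosen last and $H$ disappears in the blow-up.
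\end{remark}

\begin{remark}
We do not claim that these surfaces are embedded. Our argument does not decide which pairs $(g,k)$ are realized by properly embedded $H$-surfaces for a given $H>\frac12$.
\end{remark}

\end{document}
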